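\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}[1]{\mathbb P\left[#1\right]}
\newcommand{\cal}{\mathcal}
\newcommand{\defn}{\textsf}
\newcommand{\hW}{\widehat W}
\newcommand{\bG}{\mathbf G}
\newcommand{\bC}{\mathbf C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sprinkling beyond polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a one-ended transitive graph whose F{\o}lner function is at most the exponential of a polynomial. We prove that every everywhere percolating subgraph of $G$ becomes connected when an $\eps$-percolation is added to it. This extends a theorem of Benjamini and Tassion on $\Z^d$, and answers their question about amenable graphs for a class that contains the graphs of polynomial growth, the first Grigorchuk group, and the polycyclic and metabelian groups. Among linear groups that are not virtually cyclic, the property characterizes amenability.
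\end{abstract}

\section{Introduction}

Let $X$ be a deterministic set of edges of an infinite transitive graph $G$, and suppose that $X$ is \defn{everywhere percolating}: no vertex lies in a finite component of $X$. Let $Y=X\cup\omega$, where $\omega$ is a Bernoulli percolation of parameter $\eps>0$. On $\Z^d$, the graph $Y$ is almost surely connected for all $X$ and $\eps$. This was proved by Benjamini, H\"aggstr\"om and Schramm \cite{BHS} for $d=2$, and by Benjamini and Tassion \cite{BT} for all $d\ge2$. The statement fails on non-amenable transitive graphs \cite[Theorem 13.7]{BLPS}. Question~3 of \cite{BT} asks whether it holds on every amenable transitive graph with $p_c<1$, and proposes polynomial growth as a first case. We give a positive answer under a quantitative form of amenability that allows intermediate and exponential growth. We do not settle the question for all amenable graphs.

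Since $X$ has no symmetry, the Burton--Keane theorem \cite{BK} does not apply. The proof in \cite{BT} counts the components that meet concentric boxes. Contreras, Martineau and Tassion \cite[Section 8]{CMT} adapted this count to supercritical percolation on transitive graphs of polynomial growth, and Archer, Nachmias, Shalev and Tang \cite{ANST} to a thinned uniform spanning forest of $\Z^d$ in place of $\omega$. Our treatment of slowly growing graphs is close to these works. The count breaks down when a ball of radius $n$ can meet $e^{cn}$ components, and we know of no earlier result for a graph of superpolynomial growth. Hartarsky, Severo and Teixeira \cite{HST} recently derived connection estimates on finite graphs from isoperimetry alone. Their hypothesis need not hold after contracting $X$ in a finite region, because a component that barely enters the region has few boundary edges there.

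The main new ingredient is a renormalization scheme for fast growing graphs. It follows the number of edges that must be opened to reach a giant cluster, per unit of logarithmic volume, and shows that this number decreases from one scale to the next.

\subsection{Main results}

We say that $G$ satisfies condition (F) if there is $K$ such that, for every $r\ge2$, some finite non-empty set of vertices $F$ has
\begin{equation}\tag{F}
|\partial F|\le |F|/r\qquad\text{and}\qquad \log|F|\le r^K .
\end{equation}
Amenability is the same condition with no bound on $|F|$. See Section~\ref{sec:notation} for notation.

\begin{theorem}\label{thm:main}
Let $G$ be a one-ended transitive graph satisfying \textup{(F)}. Let $X$ be everywhere percolating, let $\eps>0$, and let $Y=X\cup\omega$ with $\omega$ an $\eps$-percolation.
\begin{enumerate}[(i)]
\item The graph $Y$ is connected a.s.
\item If $G$ has polynomial growth, or if $|B_n|\ge\exp(n^\alpha)$ for some $\alpha>0$ and all large $n$, then $p_c(Y)<1$ a.s.
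\item If $G$ has polynomial growth, then for all $n,m\ge1$,
\[
\P{\text{all vertices of $B_n$ are $Y$-connected inside $B_{n+m}$}}\ge1-C_1|B_n|e^{-C_2m}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:linear}
Let $G$ be a Cayley graph of a finitely generated linear group that is not virtually cyclic. The group is amenable if and only if $X\cup\omega$ is a.s.\ connected for every everywhere percolating $X$ and every $\eps>0$.
\end{corollary}

\noindent\textbf{Remarks.}

\textbf{a.} An amenable transitive graph with $p_c<1$ is one-ended, so (F) is the only hypothesis added to the question in \cite{BT}.

\textbf{b.} Condition (F) holds if $|B_n|\le\exp(n^\gamma)$ for some $\gamma<1$ and all large $n$, as for the first Grigorchuk group \cite{Gr}. It also holds for finitely generated groups having a nilpotent normal subgroup with quotient of polynomial growth. These include the polycyclic and metabelian groups, and in particular the lamplighters $(\Z/2\Z)\wr\Z^d$ and the groups $BS(1,n)$. See Section~\ref{sec:examples}.

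\textbf{c.} On $\Z^d$, Item (iii) improves the error $e^{-c\sqrt n}$ of \cite[Lemma 1.1]{BT} to $e^{-cn}$. It therefore implies the statements of \cite{BT} on half-spaces, slabs and renormalization, which are deduced there from that lemma. The order $n$ is optimal: if $X$ consists of parallel lines, a given line is isolated in a box of side $n$ with probability at least $e^{-O(n)}$.

\subsection{Questions}

\begin{question}
Can \textup{(F)} be replaced by amenability in Theorem~\ref{thm:main}?
\end{question}

We use (F) to keep the logarithmic volumes of consecutive scales polynomially related. A test case is $(\Z/2\Z)\wr((\Z/2\Z)\wr\Z)$, whose F{\o}lner function is doubly exponential \cite{Er}.

\subsection{Organization of the paper}

From now on $G$ and $\eps\in(0,1)$ are fixed, and $X$ is everywhere percolating.

\noindent\textbf{Constants.} The constants $C_i\in(0,\infty)$, those implicit in $O(\cdot)$ and $o(\cdot)$, and the meaning of ``large'' depend only on $G$ and $\eps$. They are uniform in $X$.

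Section~\ref{sec:finite} contains two tools on finite graphs. In Section~\ref{sec:slow} we treat graphs that are small at some scales.

\begin{lemma}\label{lem:slow}
Let $G$ be one-ended. If $R$ is large and $|B_R|\le\exp(R^{1/20})$, then
\[
\P{\text{all vertices of $B_{R/2}$ are $Y$-connected inside $B_R$}}\ge1-\exp(-R^{1/10}).
\]
\end{lemma}

Section~\ref{sec:fast} is the core of the paper and treats the remaining graphs.

\begin{lemma}\label{lem:fast}
Suppose that $G$ satisfies \textup{(F)} and that $|B_n|\ge\exp(n^\alpha)$ for some $\alpha>0$ and all large $n$. There is $q<1$ with the following property, where $\zeta$ is a $q$-percolation independent of $\omega$. For every $\delta>0$ there is $R$ such that, for all vertices $x,y$,
\[
\P{\text{$B_R(x)$ is connected to $B_R(y)$ in $(X\cap\zeta)\cup\omega$}}\ge1-\delta .
\]
\end{lemma}

The strategy is as follows. We construct F{\o}lner sets, called blocks, that contain a giant cluster. All but a fraction $e^{-t}$ of the vertices of a block can reach its giant by opening about $ct$ edges. A larger block is made from overlapping copies of a smaller one. In the larger block, opening $\rho$ edges multiplies the volume reached by nearly $e^{\rho/c}$, so $c$ is nearly preserved. This growth also provides exponentially many disjoint routes to the giant. A further sprinkling opens part of one of them, and this lowers $c$. Once $c$ is small, sprinkling opens entire routes and the giants of consecutive scales merge.

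Theorem~\ref{thm:main} and Corollary~\ref{cor:linear} are deduced in Section~\ref{sec:deduce}.

\subsection{Notation, definitions}\label{sec:notation}

The graph $G=(V,E)$ is infinite, connected and transitive, of finite degree $d$. We write $B_r(x)$ for balls, $B_r=B_r(o)$ for a fixed vertex $o$, and $\partial S$ for the set of edges with exactly one endpoint in $S$. An \defn{$\eta$-percolation} contains each edge independently with probability $\eta$. A union of independent percolations with parameters of sum at most $\eps$ is dominated by an $\eps$-percolation.

Let $\Omega\subset V$ and $Y\subset E$. The \defn{clusters of $Y$ in $\Omega$} are the components of the graph induced by $Y$ on $\Omega$. Edges outside $Y$ are \defn{closed}, and the \defn{cost} of a path is its number of closed edges. A path \defn{avoids} $Z\subset E$ if none of its closed edges is in $Z$. Let
\[
T^Z_{Y,\Omega}(A,B)=\text{the least cost of a path in $\Omega$ from $A$ to $B$ that avoids $Z$},
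\]
with value $\infty$ if there is none. This is non-increasing in $Y$ and in $\Omega$.

We use two standard facts, for which see \cite{LP}. The first is the inequality of Coulhon and Saloff-Coste \cite{CSC} for transitive graphs: if $|B_r|\ge2|S|$, then $|\partial S|\ge|S|/(2r)$. The second is that amenable transitive graphs satisfy the mass transport principle.

\section{Sprinkling on a finite graph}\label{sec:finite}

Let $\Omega$ be finite, let $Y,\omega\subset E$, and let $\cal S$ be a family of clusters of $Y$ in $\Omega$. We say that $Z$ \defn{$\ell$-blocks} $\cal S$ if any two members $C,C'$ of $\cal S$ with $T^Z_{Y,\Omega}(C,C')\le\ell$ lie in the same cluster of $Y\cup\omega$ in $\Omega$. The next statement is a form of the classical principle that clusters joined by many short paths merge under sprinkling; compare \cite{ABS,DERST}.

\begin{proposition}\label{prop:block}
Fix $Y$ and let $\omega$ be an $\eta$-percolation. Let $P\ge1$, and let $\ell\ge1$ and $n_0\ge|\Omega|e^{-P}$ be integers. With probability at least $1-2e^{-Pn_0}$, every family $\cal S$ is $\ell$-blocked by a set of at most $25\ell\eta^{-\ell}P\max(|\cal S|,n_0)$ edges.
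\end{proposition}

\begin{proof}
Fix $\cal S$, put $n=\max(|\cal S|,n_0)$, and start with $Z=\emptyset$. Look for a path of cost at most $\ell$ that avoids $Z$ and joins two members of $\cal S$ not yet connected by $Y\cup(\omega\cap Z)$. If there is one, add its closed edges to $Z$, reveal $\omega$ on them, and repeat. When this stops, $Z$ $\ell$-blocks $\cal S$.

In each round, all the revealed edges are in $\omega$ with conditional probability at least $\eta^\ell$, and this can occur at most $n-1$ times. By the Chernoff bound, there are more than $\lceil24Pn\eta^{-\ell}\rceil$ rounds with probability at most $e^{-3Pn}$. Since $|\Omega|\le ne^P$, the number of families with a given value of $n$ is at most $\sum_{k\le n}|\Omega|^k/k!\le e^{2Pn}$. Summing over $n\ge n_0$ finishes the proof.
\end{proof}

The second tool is a variant of the expander extraction of Koml\'os and Szemer\'edi \cite{KS}. Consider a countable set with positive weights $w$ and a symmetric non-negative kernel $\ip\cdot\cdot$ with finite row sums. Both are extended additively to subsets.

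\begin{lemma}\label{lem:expander}
Let $A_0$ be finite and non-empty, with $\ip{A_0}{A_0^c}\le\theta w(A_0)$. There is a non-empty $A\subset A_0$ such that, for all $S\subset A$:
\begin{enumerate}[(a)]
\item $\ip A{A^c}\le2\theta w(A)$;
\item $\ip S{A^c}\le\ip S{A\setminus S}+2\theta w(S)$;
\item if $w(A)\ge2$ and $w(S)\le w(A)/2$, then $\ip S{A\setminus S}\ge\dfrac{\theta\,w(S)}{8\log(2+w(A_0))}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma=\theta/\log(2+w(A_0))$ and $\phi(S)=\ip S{S^c}/w(S)$. Let $A\subset A_0$ minimize $\phi(A)+\sigma\log(2+w(A))$. Comparison with $A_0$ gives (a). For $S\subset A$ and $S'=A\setminus S$, minimality gives $\ip{S'}{S'^c}\ge\phi(A)w(S')$. The left side equals $\ip A{A^c}-\ip S{A^c}+\ip S{S'}$, whence (b). In case (c) we also have $\phi(S)\ge\phi(A)+\sigma\log(4/3)$. Insert both bounds in the identity $\ip S{S^c}+\ip{S'}{S'^c}=\ip A{A^c}+2\ip S{S'}$.
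\end{proof}

\section{Proof of Lemma~\ref{lem:slow}}\label{sec:slow}

We recall two consequences of the structure theory of transitive graphs \cite{Tr,TT}. If $G$ does not have polynomial growth, then $|B_n|/n^6\to\infty$, and so the lazy random walk satisfies $p_n(u,v)=O(n^{-3})$ (see \cite{LP}). If $G$ is one-ended and has polynomial growth, it is quasi-isometric to a nilpotent group of at least quadratic growth. Then $|\partial S|\ge C_3\sqrt{|S|}$ for finite $S$, and for some $\lambda$ the cycles of length at most $\lambda$ generate the cycle space.

Call a set of edges \defn{$\lambda$-connected} if one can move through it by steps of length at most $\lambda$. In the polynomial case we have, as in \cite{BB,Ti},
\begin{equation}\label{eq:cut}
\text{every finite $\lambda$-component of a boundary $\partial A$ is the boundary of a finite set.}
\end{equation}
Indeed, such a component meets each short cycle, hence each cycle, in an even number of edges. It is therefore of the form $\partial S$, and $S$ or its complement is finite because $G$ has one end.

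Let $R$ be as in Lemma~\ref{lem:slow} and put $\ell=\lfloor R^{19/20}/4\rfloor$. The use of coupled random walks in the next proof follows Easo and Hutchcroft \cite{EH}.

\begin{lemma}\label{lem:cutsize}
Let $x\in A$ and $y\notin A$ be adjacent. Suppose that a path in $A$ from $x$, and a path in $V\setminus A$ from $y$, both reach distance $\ell$ from $x$. Then at least $R^{0.22}$ edges of $\partial A$ lie in $B_\ell(x)$.
\end{lemma}

\begin{proof}
Suppose not. Assume first that $G$ has polynomial growth. The $\lambda$-component of $xy$ in $\partial A$ has too few edges in $B_\ell(x)$ to leave $B_{\ell/2}(x)$, so it has fewer than $R^{0.22}$ edges. By \eqref{eq:cut} it bounds a finite set. This set contains one of the two paths, so its boundary has at least $C_3\sqrt\ell$ edges, a contradiction.

Now assume that the growth is not polynomial. Let $J$ be the set of endpoints of the edges of $\partial A$ in $B_\ell(x)$. Each vertex of $J$ is within distance $R^{0.22}$ of only $O(R^{0.22})$ spheres around $x$. Hence the two paths contain vertices $x'\in A$ and $y'\notin A$ at distance $O(R^{0.44})$ from $x$ and more than $R^{0.22}$ from $J$. A lazy walk from $x'$ or $y'$ visits $J$ with probability $O(|J|R^{-0.44})=o(1)$.

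Let $\mathrm{Ent}_n\le\log|B_n|$ be the entropy of $p_n(o,\cdot)$. Some $n<\ell/2$ has $\mathrm{Ent}_{n+1}-\mathrm{Ent}_n=O(R^{-0.9})$. This increment is the $p_1(u,\cdot)$-average over $v$ of the relative entropy of $p_n(v,\cdot)$ with respect to $p_{n+1}(u,\cdot)$. As in \cite{BDKY}, Pinsker's inequality gives $\|p_n(u,\cdot)-p_n(v,\cdot)\|_1=O(R^{-0.45})$ for neighbours $u,v$. So the $n$-step walks from $x'$ and $y'$ can be coupled to end at the same vertex with probability $1-o(1)$. We obtain a path in $B_\ell(x)\setminus J$ from $A$ to its complement, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Put $k=\lceil R^{1/5}\rceil$ and partition $B_R$ into the clusters of $X$. As long as some collection of at least two parts spans a $k$-edge-connected multigraph after each part is contracted, merge that collection. By induction, the final partition has two properties.
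\begin{itemize}
\item Every split of a part into two non-empty unions of clusters of $X$ is crossed by at least $k$ edges.
\item Any $n$ parts span at most $k(n-1)$ edges between distinct parts.
\end{itemize}

Let $N(r)$ count the parts meeting $B_r$, and suppose that $N(R/2)\ge2$. Since $N(R)\le\exp(R^{1/20})$, there is $r\in[R/2,R-\ell]$ with $N(r+\ell)\le eN(r)$. Each part meeting $B_r$ has a boundary edge in $B_r$, and every cluster of $X$ reaches the sphere of radius $R$. By Lemma~\ref{lem:cutsize}, the part has at least $R^{0.22}$ boundary edges in $B_{r+\ell}$. Thus $R^{0.22}N(r)/2\le keN(r)$, which is false for large $R$. So $B_{R/2}$ lies in a single part $A$.

Add $m=\lceil\log_2|B_R|\rceil\le2R^{1/20}$ independent $(\eps/m)$-percolations on $A$, one at a time. While $A$ is disconnected, each of its clusters has at least $k$ boundary edges in $A$. Except with probability $|B_R|e^{-k\eps/m}$, every cluster merges with another at the next step, which at least halves their number. Hence $A$ stays disconnected with probability at most $m|B_R|e^{-k\eps/m}\le\exp(-R^{1/10})$.
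\end{proof}

\section{Proof of Lemma~\ref{lem:fast}}\label{sec:fast}

By the growth assumption and the Coulhon--Saloff-Coste inequality, we may increase the constant $K\ge2$ of (F) so that
\begin{equation}\label{eq:iso}
|\partial S|\ge L^{-K}|S|\qquad\text{whenever $L\ge2$ and $|S|\le e^L$.}
\end{equation}
We fix
\[
D=10K^2,\qquad Q=80KD,\qquad\kappa=\frac1{20K^2},\qquad c_*=\frac1{10\log(4/\eps)} .
\]

A \defn{block} is a finite set $W$ together with a finite set $\hW\supset W$, called its \defn{zone}, such that, with $H=\log|W|$,
\[
|\partial W|\le|W|/2,\qquad|\hW|\le e^{\sqrt H}|W|,
\]
and the graph induced on $\hW$ is connected with diameter at most $H^D$. The \defn{copies} of the block are the distinct images of the pair $(W,\hW)$ under automorphisms.

Let $c>0$ and $\beta<1/2$. The block is \defn{$(c,\beta)$-good} for an edge set $Y$ if there is a cluster $\bG(W)$ of $Y$ in $\hW$, the \defn{giant}, such that $|\bG(W)\cap W|\ge(1-\beta)|W|$ and
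\begin{equation}\label{eq:good}
\big|\{z\in W:T^Z_{Y,\hW}(z,\bG(W))>a\}\big|\le e^{-H^\kappa-a/c}\,|W|+e^{\sqrt H}|Z|
\end{equation}
for all $a\ge\sqrt H$ and all $Z\subset E$. This depends only on the edges inside $\hW$. A random set $Y$ with independent edges is \defn{$(c,\beta)$-reliable} for the block if each copy is $(c,\beta)$-good with probability at least $1-\exp(-H^{\log H})$.

\subsection{The first block}

\begin{lemma}\label{lem:base}
There are blocks with $H$ arbitrarily large, and for each of them a number $q<1$, such that $(X\cap\zeta)\cup\omega'\cup\omega''$ is $(H^D/2,1/20)$-reliable. Here $\zeta,\omega',\omega''$ are independent percolations with parameters $q,\eps/8,\eps/8$.
\end{lemma}

\begin{proof}
Let $r$ be large and $\theta=1/r$. Apply Lemma~\ref{lem:expander}, with counting measure and the adjacency kernel, to the set given by (F). Call the result $W$, and put $\hW=W$. By (F) and \eqref{eq:iso}, $(r/3)^{1/K}\le H\le r^K$. By (c),
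\begin{equation}\label{eq:cheeger}
\text{every $S\subset W$ with $|S|\le|W|/2$ has at least $H^{-3K^2}|S|$ edges to $W\setminus S$.}
\end{equation}
So $W$ has diameter $O(H^{3K^2+1})$ and is a block. We show that $W$ is good for $X\cup\omega'\cup\omega''$ except with probability $\exp(-e^{H/2})$. This suffices, since $X$ is arbitrary and $q$ can be taken as close to $1$ as we wish. All clusters and paths below are in $W$.

Put $t=H^{2\kappa}$, $L=t^3$, $k=200t/\eps$ and $n_0=\lceil e^{-t}|W|\rceil$. Since $\theta\le H^{-1/K}$, we have $\theta kL^K=o(1)$. Let $Y_0=X\cup\omega'$. An \defn{interface edge} is an edge joining two different clusters of $Y_0$. By Proposition~\ref{prop:block} with $\ell=1$ and $P=t$, we may assume that any $n$ clusters of $X$ span at most $k(n+n_0)$ interface edges. Call a cluster of $Y_0$ \defn{large} if it has more than $e^L$ vertices.

\emph{Almost all vertices are close to large clusters.} Let $A$ be a union of clusters of $Y_0$ that are not large. Let $i(A)$ count the interface edges touching $A$. Let $b(A)\le i(A)$ count the edges from $A$ to $W\setminus A$, and $f(A)$ those from $A$ to $V\setminus W$. By (b), $f(A)\le b(A)+2\theta|A|$. Applying \eqref{eq:iso} to each cluster gives $L^{-K}|A|\le2i(A)+f(A)$, and hence
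\begin{equation}\label{eq:vol}
|A|\le4L^Ki(A).
\end{equation}
As $X$ is everywhere percolating, each cluster of $X$ has an edge leaving $W$. So $A$ contains at most $f(A)$ clusters of $X$, and $i(A)\le b(A)+k(f(A)+n_0)$. With \eqref{eq:vol} this yields
\begin{equation}\label{eq:flux}
i(A)\le4k\,(b(A)+n_0).
\end{equation}
In the same way, the total number of interface edges is at most $k(2\theta|W|+n_0)$. By \eqref{eq:vol}, the large clusters cover all but $o(|W|)$ vertices.

Given $Z$, let $A_j$ be the set of vertices with no path of $Y_0$-cost at most $j$ to a large cluster that avoids $Z$. An edge from $A_j$ to $W\setminus A_j$ that is not in $Z$ does not touch $A_{j+1}$. Therefore, by \eqref{eq:flux},
\[
i(A_j)-i(A_{j+1})\ge b(A_j)-|Z|\ge i(A_j)/(4k)-n_0-|Z| .
\]
Iterating up to $R=\lceil4kt\rceil=O(t^2)$ and using \eqref{eq:vol}, we get, for every $Z$,
\begin{equation}\label{eq:close}
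|A_R|\le H\,(e^{-t}|W|+|Z|).
\end{equation}

\emph{The giant.} There are at most $e^{-L}|W|$ large clusters. Apply Proposition~\ref{prop:block} to $Y_0$ and $\omega''$, with $\ell=2R+1$, $P=L$ and $\lceil e^{-L}|W|\rceil$ in place of $n_0$. Since $\ell=o(L)$, we may assume that the large clusters are $\ell$-blocked by a set $Z_0$ of at most $e^{-t}|W|$ edges. Let $Y_1=Y_0\cup\omega''$. If a vertex has a path of $Y_0$-cost at most $R$ to a large cluster, avoiding $Z_0$, colour it by the cluster of $Y_1$ containing that large cluster.

By the blocking property, colours are well defined, and two coloured neighbours have the same colour unless their edge is in $Z_0$. By \eqref{eq:close}, at most $2He^{-t}|W|$ vertices are uncoloured. Applying \eqref{eq:cheeger} to the colour classes, we see that all but $H^De^{-t}|W|$ vertices have the same colour $\bG$. In particular $|\bG|=(1-o(1))|W|$.

Given $Z$, let $u_j$ be the number of $z$ with $T^Z_{Y_1,W}(z,\bG)>j$. Using \eqref{eq:close} for $Z\cup Z_0$ gives $u_R\le2H^De^{-t}|W|+H|Z|$. Also, \eqref{eq:cheeger} gives $u_j-u_{j+1}\ge(H^{-3K^2}u_j-|Z|)/d$. So for $j\ge R$,
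\[
u_j\le u_R\exp\Big(-\frac{j-R}{dH^{3K^2}}\Big)+H^{3K^2}|Z| .
\]
As $R=o(\sqrt H)$, this implies \eqref{eq:good} with $c=H^D/2$.
\end{proof}

\subsection{Construction of the next block}\label{sec:next}

Fix a block with $H$ large, and put $N=e^H$ and $\theta=H^{-Q}$. We now use the letter $W$ for a general copy. Each vertex belongs to the same finite number $m$ of copies. For families of copies $\cal A,\cal B$, define
\[
\pi_{\cal A}(z)=\frac{|\{W\in\cal A:z\in W\}|}m,\qquad w(\cal A)=\sum_z\pi_{\cal A}(z),\qquad\ip{\cal A}{\cal B}=\sum_z\pi_{\cal A}(z)\pi_{\cal B}(z).
\]
An \defn{incidence} is a pair $(z,W)$ with $z\in W$. We give it \defn{mass} $1/m$, so the incidences at each vertex have total mass $1$. Then $\ip{\cal A}{\cal B}$ counts, with weight $m^{-2}$, the triples $(z,W,\widetilde W)$ with $W\in\cal A$, $\widetilde W\in\cal B$ and $z\in W\cap\widetilde W$. The triples in which $(z,W)$ belongs to a given set of incidences contribute at most the mass of that set, and likewise for $(z,\widetilde W)$.

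By mass transport, each vertex lies in $m|\hW|/N$ zones, and the corresponding copies have total weight $|\hW|$. Also, at most $m|\partial W|/N\le m/2$ copies contain a given vertex but not a given neighbour of it. Compare both $\pi_{\cal A}(x)$ and $\pi_{\cal A}(y)$ with $\mathbf 1_{\cal A}(W)$, and average over the copies $W$ containing the edge $xy$. This gives
\[
\sum_{xy\in E}|\pi_{\cal A}(x)-\pi_{\cal A}(y)|\le\frac{2d}m\sum_{(z,W)}|\pi_{\cal A}(z)-\mathbf 1_{\cal A}(W)|=4d\,\ip{\cal A}{\cal A^c}.
\]
Hence, for finite $\cal A$, there is $\tau\in(1/8,1/4)$ such that $V_{\cal A}=\{\pi_{\cal A}>\tau\}$ satisfies $|\partial V_{\cal A}|\le32d\,\ip{\cal A}{\cal A^c}$. We have $|V_{\cal A}|\le8w(\cal A)$, and $|V_{\cal A}|\ge w(\cal A)/2$ if $\ip{\cal A}{\cal A^c}\le w(\cal A)/10$. So \eqref{eq:iso} gives
\begin{equation}\label{eq:smallsets}
\ip{\cal A}{\cal A^c}\ge\frac{(8H)^{-K}}{64d}\,w(\cal A)\qquad\text{if }w(\cal A)\le e^{7H}.
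\end{equation}

Take $F$ from (F) with $r=\theta^{-2}$, and let $\cal A_0$ be the family of copies having at least half of their vertices in $F$. Then
\[
\sum_z|\pi_{\cal A_0}(z)-\mathbf 1_F(z)|\le\frac2{mN}\sum_W|W\cap F|\,|W\setminus F|\le2(H^D+1)|\partial F|\le\frac\theta4|F| .
\]
For the middle inequality, send mass $1/(mN)$ along a uniform geodesic between each ordered pair of vertices of each copy. By mass transport, at most $H^D+1$ passes through any vertex. It follows that $w(\cal A_0)\le2|F|$ and $\ip{\cal A_0}{\cal A_0^c}\le\theta w(\cal A_0)$.

Let $\cal W\subset\cal A_0$ be the family given by Lemma~\ref{lem:expander}. Write $\pi=\pi_{\cal W}$, viewed as a measure on $V$, and $w'=w(\cal W)$. The next block is
\[
W'=V_{\cal W},\qquad\text{with zone}\qquad\Omega=\bigcup_{W\in\cal W}\hW,\qquad\text{and }H'=\log|W'| .
\]
It depends only on the given block. By (a), $\sum\pi(1-\pi)\le2\theta w'$. Hence
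\begin{equation}\label{eq:flat}
\pi(V\setminus W')\le3\theta w',\qquad\sum_{z\in W'}(1-\pi(z))\le16\theta w',\qquad|\partial W'|\le128d\,\theta|W'| .
\end{equation}
In particular $|W'|=(1+O(\theta))w'$. By \eqref{eq:iso} and (F),
\[
H^{40D}=\theta^{-1/(2K)}\le H'\le H^{3KQ}.
\]
By (c), with $h=\theta^{2K+2}\ge H'^{-6K^2}$,
\begin{equation}\label{eq:exp}
\ip{\cal A}{\cal W\setminus\cal A}\ge h\,w(\cal A)\qquad\text{for all $\cal A\subset\cal W$ with }w(\cal A)\le w'/2 .
\end{equation}
By (b) applied to a single copy,
\begin{equation}\label{eq:half}
\pi(W)\ge(1/2-\theta)N,\quad\text{and hence}\quad|W\cap W'|\ge N/5,\qquad\text{for all }W\in\cal W .
\end{equation}
So $\Omega$ lies within distance $H^D$ of $W'$, and $|\Omega|\le e^{\sqrt{H'}}|W'|$.

Let $z\in W'$. Start from the copies in $\cal W$ that contain $z$, which have weight at least $N/8$. Repeatedly add all copies in $\cal W$ that meet one already chosen. Each step increases the weight of the current family $\cal A$ by at least $\ip{\cal A}{\cal W\setminus\cal A}$. By \eqref{eq:exp}, the weight exceeds $w'/2$ after $O(H'/h)$ steps. So $\Omega$ has diameter at most $H'^D$, and $(W',\Omega)$ is a block. By \eqref{eq:smallsets} and (b), the weight exceeds $e^{7H}$ after only $O(H^{K+1})$ steps. With \eqref{eq:half} we obtain:
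\begin{equation}\label{eq:thick}
\text{each $z\in W'$ is within distance $H^{2D}$, inside $\Omega$, of at least $e^{6H}$ vertices of $W'$.}
\end{equation}

\subsection{The renormalization step}

\begin{lemma}\label{lem:step}
Let $Y$ be $(c,\beta)$-reliable for a block with $H$ large, where $c_*\le c\le H^D$ and $\beta\le1/10$. Let $\omega_1,\omega_2$ be $\eta$-percolations, independent of each other and of $Y$, with $\log(1/\eta)\le H^{1/20}$. Then $Y\cup\omega_1\cup\omega_2$ is $(c',\beta+1/H)$-reliable for the next block, where
\[
c'=\max\big\{c_*,\ (1+3H^{-1/10})c-\gamma\big\},\qquad\gamma=\min\Big\{\frac{c_*}2,\ \frac1{4\log(1/\eta)}\Big\}.
\]
\end{lemma}

The hypotheses are invariant under automorphisms, so it is enough to consider $(W',\Omega)$ itself. We first record some consequences of goodness. Put
\[
\delta=e^{-H^\kappa},\qquad M=\lceil cH+\sqrt H\rceil .
\]
Note that $\delta$ is smaller than any fixed negative power of $H$, whereas $M$, $H'$ and $1/h$ are polynomial in $H$.

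Let $W\in\cal W$ be good. By \eqref{eq:good} with $Z=\emptyset$, each of its vertices has a path of cost at most $M$ to $\bG(W)$ in $\hW$. Call the incidence $(z,W)$ \defn{$(a,Z)$-far} if $T^Z_{Y,\hW}(z,\bG(W))>a$. Only the edges of $Z$ inside $\hW$ matter here, and an edge lies in at most $me^{\sqrt H}$ zones. So for a family $\cal A$ of good copies and $a\ge\sqrt H$,
\begin{equation}\label{eq:far}
\text{the $(a,Z)$-far incidences with $\cal A$ have mass at most }\delta e^{-a/c}w(\cal A)+e^{2\sqrt H}|Z| .
\end{equation}
Let $\bC(W)$ be the cluster of $Y$ in $\Omega$ that contains $\bG(W)$. It contains a fraction $1-\beta$ of $W$, and $\pi(\bC(W))\ge N/3$ by \eqref{eq:half}. Consequently, for a family $\cal A\subset\cal W$ of good copies whose clusters $\bC(W)$ all lie in a set $S$,
\begin{equation}\label{eq:count}
(1-\beta)w(\cal A)\le\pi(S),\qquad|\{\bC(W):W\in\cal A\}|\le3\pi(S)/N .
\end{equation}

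\begin{proof}[Proof of Lemma~\ref{lem:step}]
\emph{Step 1: two likely events.} We claim that the copies in $\cal W$ that are not good have weight at most $e^{4H}$, except with probability $e^{-N}$. The copies whose zone meets a given zone have weight at most $|\hW|^2$. If the claimed bound fails, we can therefore choose $N$ bad copies with disjoint zones one after another, each from a family of weight at least $1$. The sum, over all such sequences, of the product of their weights is then at least $1$. By independence its expectation is at most $(w'\exp(-H^{\log H}))^N\le e^{-N}$, which proves the claim.

Next apply Proposition~\ref{prop:block} to $Y$ and $\omega_1$ in $\Omega$, with $\ell=\lceil H^{0.9}\rceil$, $P=e^{\sqrt H}$ and $n_0=1$. Except with probability $2\exp(-e^{\sqrt H})$,
\begin{equation}\label{eq:blocked}
\text{every family $\cal S$ of clusters of $Y$ in $\Omega$ is $\ell$-blocked by at most $e^{H/10}|\cal S|$ edges.}
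\end{equation}
We assume both events from now on, and put $Y'=Y\cup\omega_1$. Two good copies are in the same \defn{class} if their giants lie in the same cluster of $Y'$ in $\Omega$.

\emph{Step 2: the new giant.} Let $Z_0$ be the set given by \eqref{eq:blocked} for the family of all $\bC(W)$. By \eqref{eq:count} and \eqref{eq:far}, the $(\sqrt H,Z_0)$-far incidences have mass at most $2\delta w'$. If two good copies of different classes contain $z$, one of the two incidences is far. Hence the sum of $\ip{\cal A}{\cal W\setminus\cal A}$ over all classes $\cal A$ is at most $4\delta w'+e^{4H}\le5\delta w'$. By \eqref{eq:exp}, one class has weight at least $(1-H^{-2})w'$. Let $\bG'$ be the corresponding cluster of $Y'$. By \eqref{eq:count} and \eqref{eq:flat}, $|\bG'\cap W'|\ge(1-\beta-1/H)|W'|$.

\emph{Step 3: growth slows down only near the giant.} Put
\[
s=(1-H^{-1/10})/c,\qquad R_0=\lceil\sqrt H\rceil,\qquad R_1=\lceil H^{0.8}\rceil .
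\]
Consider $U\subset\Omega$ and $Z\subset E$ with
\begin{equation}\label{eq:UZ}
\pi(U)\ge e^{5H}(1+|Z|).
\end{equation}
Write $T=T^Z_{Y',\Omega}$ and $v(\rho)=\pi(\{z:T(U,z)\le\rho\})$ for integers $\rho\ge0$. We claim that
\begin{equation}\label{eq:claim}
\text{if }v(\rho+r)\le e^{sr}v(\rho)\text{ for all integers }0\le r\le2M,\text{ then }T(U,\bG')\le\rho+R_0 .
\end{equation}

Write $v=v(\rho)$. Call $W\in\cal W$ \defn{usable} if it is good and its zone contains no edge of $Z$. By \eqref{eq:UZ}, the other copies have weight at most $e^{4H}+|Z||\hW|\le\delta v$. The \defn{level} of a usable copy is $T(U,\bG(W))-\rho$. Let $\cal U_r$ be the family of usable copies of level at most $r$. By \eqref{eq:count}, $w(\cal U_r)\le2e^{sr}v$ for $0\le r\le2M$.

Let $0\le j\le M$ and $a\ge\sqrt H$ be integers. Consider the incidences $(z,W)$ with $T(U,z)\le\rho+j$ and $W$ usable of level $r>j+a$. Necessarily $r\le j+M$, and the incidence is $(r-j-1,\emptyset)$-far. By \eqref{eq:far}, the total mass of these incidences is at most
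\begin{equation}\label{eq:levels}
\sum_{j+a<r\le j+M}2e^{sr}v\,\delta e^{-(r-j-1)/c}\le2M\delta v\,e^{s(j+1)-(1/c-s)a}.
\end{equation}
Put $\cal U=\cal U_{R_0}$. The incidences $(z,W)$ with $W\in\cal W$ and $T(U,z)\le\rho$ have mass $v$. By \eqref{eq:levels} with $j=0$ and $a=R_0$, at least half of this mass comes from $\cal U$. Thus $w(\cal U)\ge v/2$.

We now bound $\ip{\cal U}{\cal W\setminus\cal U}$. Put $\cal N=\cal U_{2R_0+R_1}$, and let $Z_1$ be the set given by \eqref{eq:blocked} for $\{\bC(W):W\in\cal N\}$. Since $s(2R_0+R_1)=o(H)$, \eqref{eq:count} gives $e^{2\sqrt H}|Z_1|\le\delta v$. Note also that
\begin{equation}\label{eq:margin}
(1/c-s)R_1\ge H^{0.7}/c\ge s(2R_0+1).
\end{equation}
Each triple $(z,W,\widetilde W)$ with $W\in\cal U$ and $\widetilde W\in\cal W\setminus\cal U$ falls in one of four cases.
\begin{itemize}
\item The copy $\widetilde W$ is not usable. These triples contribute at most $\delta v$.
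\item The incidence $(z,W)$ is $(R_0,Z_1)$-far. By \eqref{eq:far} they contribute at most $3\delta v$.
\item Neither of the above holds, and $\widetilde W\in\cal N$. The two copies have different levels, hence different classes. As $R_0+R_1\le\ell$, the incidence $(z,\widetilde W)$ is $(R_1,Z_1)$-far. By \eqref{eq:far} and \eqref{eq:margin} they contribute at most $3\delta v$.
\item Neither of the first two holds, and $\widetilde W\notin\cal N$. Then $T(U,z)\le\rho+2R_0$. By \eqref{eq:levels} with $j=2R_0$ and $a=R_1$, and by \eqref{eq:margin}, they contribute at most $2M\delta v$.
\end{itemize}
Altogether $\ip{\cal U}{\cal W\setminus\cal U}\le(2M+7)\delta v<h\,w(\cal U)$. By \eqref{eq:exp}, $w(\cal U)>w'/2$. So $\cal U$ contains a copy from the class of $\bG'$, which proves \eqref{eq:claim}.

Start at $\rho=0$. Each time the hypothesis of \eqref{eq:claim} fails, advance by some $r\le2M$ for which it fails. Since $2Ms\le3H$, we find that for every integer $\rho\ge0$,
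\begin{equation}\label{eq:growth}
T(U,\bG')\le\rho+R_0\qquad\text{or}\qquad v(\rho)\ge e^{s\rho-3H}\pi(U).
\end{equation}
As $v(\rho)\le w'$, it follows, with $\Lambda=H^{D+2}$, that every pair satisfying \eqref{eq:UZ} has
\begin{equation}\label{eq:dist}
T^Z_{Y',\Omega}(U,\bG')\le s^{-1}\log(w'/\pi(U))+\Lambda .
\end{equation}

\emph{Step 4: the second sprinkling lowers the rate.} Put $Y''=Y'\cup\omega_2$ and $\tilde c=1/s-\gamma$, so that $\tilde c\ge1/(2s)$. We show that, except with probability $\exp(-e^H)$, all $U\subset W'$ and all sets $Z$ of edges in $\Omega$ with $|U|\ge e^{6H}(1+|Z|)$ satisfy
\begin{equation}\label{eq:gain}
T^Z_{Y'',\Omega}(U,\bG')\le\tilde c\,t+3\Lambda,\qquad\text{where }t=\log(w'/\pi(U)).
\end{equation}
Fix such a pair. It satisfies \eqref{eq:UZ}, because $\pi\ge1/8$ on $W'$. If $t\le100H$, then \eqref{eq:dist} suffices. Otherwise use \eqref{eq:growth} with $\rho=\lceil t/(2s)\rceil$. Its first alternative implies \eqref{eq:gain}. In the second, the set $U_1=\{z:T(U,z)\le\rho\}$ has $\pi(U_1)\ge e^{t/2-3H}\pi(U)$.

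Apply \eqref{eq:dist} to $U_1$ repeatedly, each time adding to $Z$ the closed edges of the path just found. Each path has cost at most $t/(2s)+2\Lambda$, which is polynomial in $H$. Before \eqref{eq:UZ} fails, we obtain at least $e^{t/2-9H}|U|$ paths from $U_1$ to $\bG'$ that avoid $Z$ and have disjoint sets of closed edges. On each path, mark $\lfloor\gamma t\rfloor$ closed edges, or all of them if there are fewer. The marked edges of a path all lie in $\omega_2$ with probability at least $e^{-t/4}$, independently for different paths. If this happens for one path, then
\[
T^Z_{Y'',\Omega}(U,\bG')\le\rho+\max\{0,\ t/(2s)+2\Lambda-\lfloor\gamma t\rfloor\}\le\tilde c\,t+3\Lambda .
\]
It happens for no path with probability at most $\exp(-e^{16H}|U|)$. There are at most $\exp(e^Hu)$ pairs with $|U|=u$, so a union bound proves the assertion.

\emph{Step 5: conclusion.} Let $a\ge\sqrt{H'}$, and let $Z$ be a set of edges in $\Omega$. Let $U$ and $U^+\supset U$ be the sets of $z\in W'$ for which $T^Z_{Y'',\Omega}(z,\bG')$ exceeds $a$ and $a-H^{2D}$ respectively. To verify \eqref{eq:good} we may assume that $|U|>e^{\sqrt{H'}}|Z|$. Then $|U^+|\ge e^{6H}(1+|Z|)$: this is clear if $Z\ne\emptyset$, and follows from \eqref{eq:thick} if $Z=\emptyset$. Applying \eqref{eq:gain} to $U^+$ gives
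\[
|U|\le8\pi(U^+)\le16|W'|\exp\big(-(a-2H^{2D})/\tilde c\big).
\]
We have $c'-\tilde c\ge cH^{-1/10}$ and $c_*/2\le\tilde c\le c'\le2c$, so $1/\tilde c-1/c'\ge H^{-D-1}$. Since $a\ge\sqrt{H'}$ and $H'\ge H^{40D}$, it follows that $|U|\le e^{-H'^\kappa-a/c'}|W'|$. Thus the next block is $(c',\beta+1/H)$-good for $Y''$.

The excluded events have total probability $O(\exp(-e^{\sqrt H}))$. This is at most $\exp(-H'^{\log H'})$, because $\log H'=O(\log H)$.
\end{proof}

\subsection{Merging the giants}

The union bound in the next proof is of the kind used in \cite{Ka} and \cite[Section 2]{BT}.

\begin{lemma}\label{lem:link}
Let $Y$ be $(c_*,1/10)$-reliable for a block with $H$ large, and let $\omega_*$ be an independent $(\eps/4)$-percolation. With probability at least $1-e^{-H}$, one cluster of $Y\cup\omega_*$ in $\Omega$ contains the giants of all good copies in $\cal W$ and at least three quarters of $W'$.
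\end{lemma}

\begin{proof}
By Markov's inequality we may assume that the bad copies in $\cal W$ have weight at most $1$. Let $\cal S$ be a non-empty set of clusters of the form $\bC(W)$, and let $\cal U$ be the family of good copies $W\in\cal W$ with $\bC(W)\in\cal S$. Suppose that $w(\cal U)\le w'/2$. Let $U$ be the union of $\cal S$, and $\overline U$ the union of the other clusters $\bC(W)$.

Suppose that $T^Z_{Y,\Omega}(U,\overline U)>2M$. For $a=M$, the first term on the right of \eqref{eq:good} is less than $1$. So a good copy has at most $2e^{\sqrt H}$ incidences that are $(M,Z)$-far for each edge of $Z$ in its zone. These incidences have total mass at most $b=2e^{2\sqrt H}|Z|$.

If $z$ lies in a copy from $\cal U$ and in a good copy outside $\cal U$, one of the two incidences is far. Hence $h\,w(\cal U)\le b+1$ by \eqref{eq:exp}. Every incidence of a vertex of $U$ with a good copy outside $\cal U$ is also far. Hence
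\[
|\cal S|N/3\le\pi(U)\le w(\cal U)+b+1\le2(b+1)/h ,
\]
which forces $|Z|\ge|\cal S|e^{0.9H}$.

Choosing paths greedily, we thus find $|\cal S|e^{0.8H}$ paths from $U$ to $\overline U$, each of cost at most $2M$, with disjoint sets of closed edges. By the choice of $c_*$, each is contained in $Y\cup\omega_*$ with probability at least $(\eps/4)^{2M}\ge e^{-H/4}$. So none is with probability at most $\exp(-|\cal S|e^{H/2})$. There are at most $|\Omega|^n$ choices of $\cal S$ with $n$ elements. With the required probability, every such $\cal S$ is therefore connected to $\overline U$.

On this event all the giants lie in one cluster of $Y\cup\omega_*$ in $\Omega$. Otherwise, the cluster whose copies have the least weight would provide an $\cal S$ not connected to $\overline U$. The last assertion follows from \eqref{eq:count} and \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
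Take a block $W_1$ with $H_1$ large, a number $q$, and a configuration $Y_1$ from Lemma~\ref{lem:base}. Iterate the construction of Section~\ref{sec:next} to get blocks $W_j$ with $H_{j+1}\ge H_j^{40D}$. Obtain $Y_{j+1}$ from $Y_j$ by adding two independent percolations of parameter $\eta_j=\eps/(8j^2)$.

By Lemma~\ref{lem:step} and induction, $Y_j$ is $(c_j,\beta_j)$-reliable for $W_j$, where
\[
\beta_j\le\frac1{20}+\sum_iH_i^{-1}\le\frac1{10},\qquad c_*\le c_j\le c_1\prod_i(1+3H_i^{-1/10})\le H_1^D .
\]
The gains $\gamma_j$ are of order $1/\log j$, so $\sum\gamma_j=\infty$ and $H_j^{-1/10}c_j=o(\gamma_j)$. Hence $c_j=c_*$ for all $j\ge j_0$, for some $j_0$. Let $Y_\infty=\omega_*\cup\bigcup_jY_j$, with $\omega_*$ as in Lemma~\ref{lem:link}. The parameters of the added percolations sum to at most $\eps$, so $Y_\infty$ is dominated by $(X\cap\zeta)\cup\omega$.

Fix $x$. Independently for each $j$, and independently of the percolations, let $W_j(x)$ be a uniform copy of the $j$th block containing $x$. We sample $W_{j+1}(x)$ together with the family $\cal W$ that defines it, as a uniform image of this data under automorphisms. By mass transport, $x$ then sits in $W_{j+1}(x)$ as a uniform vertex. By \eqref{eq:flat}, $W_j(x)\in\cal W$ with probability $1-O(H_j^{-Q})$.

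Let $j\ge j_0$. The giant of $W_{j+1}(x)$ contains more than half of that block, so it meets the cluster of Lemma~\ref{lem:link}. Thus, with probability at least $1-1/H_j$, the copies $W_j(x)$ and $W_{j+1}(x)$ are good for $Y_j$ and $Y_{j+1}$ respectively, and their giants are connected in $Y_\infty$.

For neighbours $x,y$, the laws of $W_J(x)$ and $W_J(y)$ are at total variation distance at most $|\partial W_J|/|W_J|$, which tends to $0$ by \eqref{eq:flat}. So for any $x,y$ we can couple these two copies to coincide with probability tending to $1$ as $J\to\infty$. Follow both chains of giants from level $j$ to level $J$, and let $J\to\infty$. With $R=H_j^D$ we get
\[
\P{\text{$B_R(x)$ is connected to $B_R(y)$ in $Y_\infty$}}\ge1-2\sum_{i\ge j}H_i^{-1}.
\]
It remains to take $j$ large.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:deduce}

\subsection{Proof of Item (iii)}\label{sec:iii}

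Let $G$ have polynomial growth and fix a large $R$. Choose an endpoint $x_e$ of each edge $e$. Call $e$ \defn{bad} if its endpoints are not connected inside $B_R(x_e)$. By Lemma~\ref{lem:slow}, an edge is bad for $Y$ with probability at most $\exp(-R^{1/10})$. If $\zeta$ is an independent $q$-percolation with $q$ close enough to $1$, an edge is bad for $Y\cap\zeta$ with at most twice this probability. For both configurations,
\begin{equation}\label{eq:peierls}
\P{\text{$e$ belongs to a $\lambda$-connected set of at least $k$ bad edges}}\le C_4e^{-C_5k}.
\end{equation}
To see this, take such a set, of size exactly $k$, and a maximal subset containing $e$ whose edges are at mutual distances greater than $2R$. This subset is $5R$-connected and has $j\ge k/(2d|B_{2R}|)$ elements, which are bad independently. There are at most $(6d|B_{5R}|)^j$ possible subsets of size $j$. For large $R$ we have $12d|B_{5R}|\exp(-R^{1/10})\le1/2$, and \eqref{eq:peierls} follows.

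If the event in (iii) fails, two adjacent vertices $x,y\in B_n$ are not $Y$-connected inside $B_{n+m}$. Let $A$ be the cluster of $x$ in $B_{n+m}$, and let $\Pi$ be the $\lambda$-component of $xy$ in $\partial A$. If $\Pi$ were inside $B_{n+m}$, it would contain no edge of $X$. By \eqref{eq:cut}, it would then confine the $X$-component of $x$ or of $y$ to a finite set, which is impossible. So $\Pi$ leaves $B_{n+m}$. Its edges inside $B_{n+m-R}$ are bad. Hence $xy$ belongs to a $\lambda$-connected set of at least $m/(\lambda+1)-O(1)$ bad edges. Now sum \eqref{eq:peierls} over the edges $xy$ of $B_n$.

\subsection{Proof of Item (ii)}

The value of $p_c(Y)$ is unaffected by changing finitely many edges, so it is a.s.\ constant. It suffices to show that $Y\cap\zeta$ has an infinite cluster with positive probability, for an independent percolation $\zeta$ of parameter less than $1$.

Suppose that $G$ has polynomial growth, and take $\zeta$ as in Section~\ref{sec:iii}. If all clusters meeting $B_n$ are finite, their union $A$ is finite and connected in $G$, and all edges of $\partial A$ are bad. A ray from $o$ crosses some $\lambda$-component of $\partial A$ an odd number of times. By \eqref{eq:cut}, this component bounds a finite set containing $o$, and hence containing $A$. So it has $k\ge C_3\sqrt{|B_n|}$ edges and comes within distance $O(k^2)$ of $o$. By \eqref{eq:peierls} and polynomial growth, the probability of this tends to $0$ as $n\to\infty$.

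In the other case, apply Lemma~\ref{lem:fast} with $\eps/2$ in place of $\eps$, and let $y\to\infty$. The configuration in that lemma has an infinite cluster with positive probability. Its edges are independent, with probability $q'=1-(1-q)(1-\eps/2)<1$ on $X$ and $\eps/2$ elsewhere. It is therefore dominated by $Y\cap\zeta$ when $\zeta$ has parameter $\max(q',1/2)$.

\subsection{Proof of Item (i)}

If $|B_R|\le\exp(R^{1/20})$ for infinitely many $R$, Lemma~\ref{lem:slow} gives the result. Otherwise Lemma~\ref{lem:fast} applies. Let $\omega',\omega''$ be independent $(\eps/2)$-percolations. Fix $x,y$ and $\delta>0$, and take $R$ from the lemma with $\eps/2$ in place of $\eps$.

Choose vertices $x_i$ in the $X$-component of $x$, and $y_i$ in that of $y$, so that the sets $B_R(x_i)\cup B_R(y_i)$, $i\ge1$, are disjoint. With probability at least $1-\delta$, there are infinitely many $i$ for which $B_R(x_i)$ is connected to $B_R(y_i)$ in $X\cup\omega'$. Almost surely, $\omega''$ contains all edges of both balls for one of these $i$. Thus $x$ and $y$ are $Y$-connected with probability at least $1-\delta$, and $\delta$ is arbitrary.

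\subsection{Examples, and proof of Corollary~\ref{cor:linear}}\label{sec:examples}

If $|B_n|\le\exp(n^\gamma)$ for large $n$, with $\gamma<1$, then some $n\in[R,2R)$ has $|B_{n+1}|/|B_n|=1+O(R^{\gamma-1})$. These balls give (F).

Now let $\Gamma$ have a finite symmetric generating set $S$ and a nilpotent normal subgroup $\Gamma_0$, with $\Gamma/\Gamma_0$ of polynomial growth. Given $r$, choose a ball $I$ in the quotient with $|\partial I|\le|I|/r$ and $|I|\le r^{O(1)}$. Choose a section $\sigma$ of the quotient map. The elements $\sigma(i)s\,\sigma(is)^{-1}$, for $i\in I$ and $s\in S$, lie in $\Gamma_0$, and there are $r^{O(1)}$ of them.

Let $A_n$ be the ball of radius $n$ in the subgroup they generate. Collecting words into basic commutators gives $\log|A_n|\le r^{O(1)}\log(n+2)$, since the nilpotency class is bounded. So some $n\le r^{O(1)}$ has $|A_{n+1}|\le(1+1/r)|A_n|$. The set $F=A_n\sigma(I)$ satisfies $|\partial F|=O(|F|/r)$ and $\log|F|\le r^{O(1)}$. This proves (F).

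By the Tits alternative \cite{Tits} and the Lie--Kolchin--Mal'cev theorem, a finitely generated amenable linear group has a nilpotent normal subgroup with virtually abelian quotient. If it is not virtually cyclic, it is one-ended, and Theorem~\ref{thm:main} applies. On a non-amenable Cayley graph, the union of the wired uniform spanning forest and an independent $\eps$-percolation is disconnected for small $\eps$ \cite[Theorem 13.7]{BLPS}. The trees of this forest are infinite, so a typical sample of it provides the required $X$.

\begin{thebibliography}{BDKY}\small
\bibitem[ABS]{ABS} N. Alon, I. Benjamini and A. Stacey. Percolation on finite graphs and isoperimetric inequalities. \emph{Ann. Probab.} 32 (2004).
\bibitem[ANST]{ANST} E. Archer, A. Nachmias, M. Shalev and P. Tang. The union of independent USFs on $\Z^d$ is transient. arXiv:2311.09183.
\bibitem[BB]{BB} E. Babson and I. Benjamini. Cut sets and normed cohomology with applications to percolation. \emph{Proc. Amer. Math. Soc.} 127 (1999).
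\bibitem[BDKY]{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43 (2015).
\bibitem[BHS]{BHS} I. Benjamini, O. H\"aggstr\"om and O. Schramm. On the effect of adding $\eps$-Bernoulli percolation to everywhere percolating subgraphs of $\Z^d$. \emph{J. Math. Phys.} 41 (2000).
\bibitem[BK]{BK} R. M. Burton and M. Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.} 121 (1989).
\bibitem[BLPS]{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29 (2001).
\bibitem[BT]{BT} I. Benjamini and V. Tassion. Homogenization via sprinkling. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017). arXiv:1505.06069.
\bibitem[CMT]{CMT} D. Contreras, S. Martineau and V. Tassion. Supercritical percolation on graphs of polynomial growth. arXiv:2107.06326.
\bibitem[CSC]{CSC} T. Coulhon and L. Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana} 9 (1993).
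\bibitem[D+]{DERST} S. Diskin, P. Easo, R. R. Radhakrishnan, B. Sudakov and V. Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.
\bibitem[EH]{EH} P. Easo and T. Hutchcroft. The critical percolation probability is local. arXiv:2310.10983.
\bibitem[Er]{Er} A. Erschler. On isoperimetric profiles of finitely generated groups. \emph{Geom. Dedicata} 100 (2003).
\bibitem[Gr]{Gr} R. I. Grigorchuk. Degrees of growth of finitely generated groups and the theory of invariant means. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 48 (1984).
\bibitem[HST]{HST} I. Hartarsky, F. Severo and A. Teixeira. Weighted isoperimetry implies percolation. arXiv:2609.07768.
\bibitem[Ka]{Ka} D. R. Karger. Random sampling in cut, flow, and network design problems. \emph{Math. Oper. Res.} 24 (1999).
\bibitem[KS]{KS} J. Koml\'os and E. Szemer\'edi. Topological cliques in graphs II. \emph{Combin. Probab. Comput.} 5 (1996).
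\bibitem[LP]{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem[Tim]{Ti} \'A. Tim\'ar. Cutsets in infinite graphs. \emph{Combin. Probab. Comput.} 16 (2007).
\bibitem[Tits]{Tits} J. Tits. Free subgroups in linear groups. \emph{J. Algebra} 20 (1972).
\bibitem[Tr]{Tr} V. I. Trofimov. Graphs with polynomial growth. \emph{Math. USSR Sbornik} 51 (1985).
\bibitem[TT]{TT} R. Tessera and M. Tointon. A finitary structure theorem for vertex-transitive graphs of polynomial growth. \emph{Combinatorica} 41 (2021).
\end{thebibliography}

\end{document}
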